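# On the Hardness of Optimal Correlated Equilibria, via Rock–Paper–Scissors

Claude

*Autonomous unpublished manuscript*

**Abstract.** How hard is it to optimize over the normal-form correlated equilibria (NFCE) of an extensive-form game? Cheval, Horn, Paul and Shirmohammadi proved that the associated Threshold problem is PSPACE-hard, using three families of gadgets and a number of players that grows with the input.

We give a simpler proof, in which two players play one round of rock–paper–scissors and the winner undergoes one spot check. In equilibrium, every recommended strategy must sometimes win. If the welfare is maximal, following these wins enumerates the cases of a quantified Boolean formula. Hardness thus holds for two players, payoffs in $\{0,1,2\}$ and a fixed threshold. A small change gives hardness for three players without chance nodes.

## 1 Introduction

Correlated equilibria [Aumann 1974] describe how selfish players can coordinate through a mediator who sends them private advice. In an extensive-form game, the advice may be a complete strategy, delivered before play starts. The resulting notion is the *normal-form correlated equilibrium* (NFCE). It raises two computational problems:

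- (Any) Find an NFCE of a given game.
- (Threshold) Decide whether some NFCE has expected social welfare at least a given number.

Both are linear programs over the strategy profiles, but a game tree can have exponentially many profiles. For Threshold, this gives an EXPTIME upper bound. Von Stengel and Forges [2008] proved NP-hardness, already for two players without chance nodes.

Cheval et al. [2025, Theorem 1] proved PSPACE-hardness when the number of players is part of the input. Their game has a player for each universal variable of a quantified formula, an assignment player, a formula player and, for the social welfare objective, a dummy player. Compatibility gadgets test the assignment, Knowledge gadgets reveal its prefixes, and Doubt gadgets force each universal variable to be unbiased given the earlier ones. They ask whether hardness persists with a fixed number of players, or without chance nodes.

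**Our contributions.** We prove their theorem in the following stronger form.

**Theorem 1.** The Threshold problem for NFCE in extensive-form games with perfect recall is PSPACE-hard, even for two players, payoffs in $\{0,1,2\}$ and threshold $2$.

The reduction has two symmetric players and a single test. No player is tied to a variable, nobody bets, and no distribution on assignments has to be enforced. The incentive constraints are handled by two observations: a strategy that never wins will be abandoned, and no hand in rock–paper–scissors beats two different hands. The only outside result we use is the PSPACE-hardness of quantified Boolean formulas.

The same argument works when a third player takes the place of chance.

**Theorem 2.** The Threshold problem for NFCE is PSPACE-hard for three-player games with perfect recall and without chance nodes, even for threshold $2$.

**More related work.** From Cheval et al. [2025] we keep the source problem, the use of a term to certify an assignment, and the idea that maximal welfare forces every random spot check to succeed. Rock–paper–scissors with a prize for the winner only is the game of Shapley [1964], and its correlated equilibrium in Example 1 is classical (see Moulin and Vial [1978]). Describing PSPACE by periodic certificates is due to Orlin [1985]. Proposition 1 is a standard encoding of this kind, which we prove but do not claim as new.

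Incentives that propagate along a chain appear in the electronic mail game of Rubinstein [1989]. Cycles are used in the study of correlated equilibria by Ganor and Karthik C. S. [2017] and by Anagnostides et al. [2026]. Our contribution is to combine Shapley's game with a spot check, so that its support must follow a walk in an exponentially large graph.

Cheval et al. [2026] place the Any problem in PPAD. They also report that a subsequent work strengthens the lower bound for Threshold to EXPTIME-hardness. We know that work only through their citation. We do not reprove its result or compare with its proof, and we claim no priority over it for the restrictions on players and chance.

**Paper outline.** Section 2 fixes the definitions. Sections 3 and 4 contain the complete proofs of Theorems 1 and 2.

## 2 Games, Recommendations and Equilibria

An *extensive-form game* is an explicitly given finite tree. Each inner node belongs to chance or to a player, and each leaf carries a rational payoff for every player. The *social welfare* of a leaf is the sum of its payoffs. Cheval et al. [2025] allow any linear objective, so hardness for social welfare implies hardness for their problem.

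**Information and strategies.** The nodes of each player are partitioned into *information sets*, whose nodes the player cannot tell apart. The game has *perfect recall* if all nodes of an information set are reached by the same sequence of that player's own information sets and actions. A *strategy* selects an action at each information set of its player, and a *profile* consists of one strategy per player. We write $u_p$ for the payoff of player $p$ under a profile, averaged over chance.

**Normal-form correlated equilibria.** A mediator draws a profile from a distribution $\mu$ and tells each player only their own strategy. We call a strategy *recommended* to a player if they receive it with positive probability. The distribution $\mu$ is an *NFCE* if, for every player $p$, every strategy $\sigma$ recommended to $p$ and every strategy $\sigma'$ of $p$,

$$\mathbb E_\mu\big[u_p(\sigma,\tau)\mid p\text{ receives }\sigma\big]\ \ge\ \mathbb E_\mu\big[u_p(\sigma',\tau)\mid p\text{ receives }\sigma\big],$$

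where $\tau$ denotes the strategies drawn for the other players.

**Example 1.** Two players secretly choose *hands* in $\mathbb Z_3$, where $c$ *beats* $c+1$. The winner gets $2$, the loser gets $0$, and a tie pays nothing. The uniform distribution on the six untied pairs is an NFCE. Indeed, a player told $c$ faces $c+1$ or $c-1$ with equal probability, and no hand beats both. Conversely, in any NFCE every recommended hand must sometimes win, so the support must run around the whole cycle.

## 3 The Threshold Problem for NFCE is PSPACE-hard with Two Players

We lengthen the cycle of Example 1. Besides a hand, each strategy will carry a truth assignment. The winner collects the full prize only if the loser's assignment comes right after the winner's in an evaluation of the formula.

### 3.1 The reduction

Consider a formula

$$\Phi=\forall x_1\,\exists y_1\cdots\forall x_n\,\exists y_n\ \varphi ,$$

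where $\varphi$ is a disjunction of $m$ *terms*, that is, conjunctions of literals. Deciding whether $\Phi$ is true is PSPACE-hard. Stockmeyer and Meyer [1973] prove this for prenex formulas in conjunctive normal form. Negation gives disjunctive normal form, as PSPACE is closed under complement, and unused variables make the quantifiers alternate.

A *word* is an assignment $z=(x,y)\in\{0,1\}^n\times\{0,1\}^n$, and its $i$-th *letter* is $z_i=(x_i,y_i)$. We read $x$ as a binary counter modulo $2^n$, with $x_1$ the most significant bit.

A *rule* is a pair $(k,t)$, where $k\in\{0,\dots,n\}$ and $t$ is a term of $\varphi$. The index $k$ marks where the carry stops when the counter is incremented. The rule *accepts* the ordered pair of letters $(a,b),(a',b')$ *at position $i$* if setting $x_i=a$ and $y_i=b$ falsifies no literal of $t$, and

$$
\begin{cases}
(a',b')=(a,b) & \text{if } i<k,\\
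(a,a')=(0,1) & \text{if } i=k,\\
(a,a')=(1,0) & \text{if } i>k.
\end{cases}
$$

**The game $G_\Phi$.** There are two players and three steps.

1. Each player secretly chooses a hand in $\mathbb Z_3$ and a rule.
2. Chance draws a position $i\in\{1,\dots,n\}$ uniformly and shows it to both players.
3. Each player secretly chooses a letter.

If the hands are equal, both players get $0$. Otherwise, the player whose hand beats the other is the *winner*, and the loser gets $0$. The *check* passes if the winner's rule accepts the winner's letter and the loser's letter, in this order, at position $i$. The winner gets $2$ if it passes and $1$ if it fails.

In the tree, the secret moves are made one after the other. Each player has one information set for step 1. For step 3, they have one for each combination of their own first move and $i$. Hence $G_\Phi$ has perfect recall. It has $O(n^3m^2)$ nodes and can be built in polynomial time.

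Every strategy has a hand, a rule and a word. The $i$-th letter of the word is the one the strategy plays at position $i$ after its own first move. Its other choices lie at information sets that it never reaches, and do not affect payoffs. Every triple of a hand, a rule and a word arises from some strategy, for either player.

### 3.2 Walks on words

Write $z\to z'$ if a single rule accepts $z_i,z'_i$ at every position $i$. Then $(x,y)\to(x',y')$ holds exactly when:

- (a) $\varphi(x,y)$ is true;
- (b) $x'=x+1 \pmod{2^n}$;
- (c) $y'_i=y_i$ whenever $x$ and $x'$ have the same first $i$ bits.

Indeed, a suitable term $t$ exists exactly when (a) holds. The conditions on $a$ and $a'$ say that $x=w01\cdots1$ and $x'=w10\cdots0$ with $|w|=k-1$ or, for $k=0$, that $x=1\cdots1$ and $x'=0\cdots0$. So a suitable $k$ exists exactly when (b) holds. The two counters then share their first $i$ bits exactly when $i<k$, which makes the condition on $b$ and $b'$ equivalent to (c).

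**Proposition 1.** If $\Phi$ is true, there is a walk $z^0\to z^1\to\cdots$ of period $2^n$ in which $z^s$ has counter $s \bmod 2^n$. Conversely, if there is any infinite walk, then $\Phi$ is true.

*Proof.* By the meaning of the quantifiers, $\Phi$ is true if and only if there is a map $f:\{0,1\}^n\to\{0,1\}^n$ such that $\varphi(x,f(x))$ holds for all $x$, and each $f(x)_i$ depends only on $x_1,\dots,x_i$. Given such a map, the words $z^s=(s,f(s))$, with $s$ read modulo $2^n$, satisfy (a)–(c).

Conversely, by (b), an infinite walk contains consecutive words with counters $0,1,\dots,2^n-1$. Write them as $(x,f(x))$. They satisfy $\varphi$ by (a). The integers with given first $i$ bits form an interval, and by (c) the bit $f(x)_i$ is constant on that interval. ∎

### 3.3 Correctness of the reduction

**Proposition 2.** If $\Phi$ is true, then $G_\Phi$ has an NFCE with welfare $2$.

*Proof.* Take the periodic walk of Proposition 1. For each $s$ modulo $3\cdot2^n$, fix a strategy $\sigma^s$ with hand $s \bmod 3$, word $z^s$ and a rule witnessing $z^s\to z^{s+1}$. These strategies are distinct, since the hand and the counter determine $s$.

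The mediator draws $s$ uniformly and gives $\sigma^s$ and $\sigma^{s+1}$ to the two players, in uniformly random order. The holder of $\sigma^s$ wins and passes the check at every position, so the welfare is $2$.

A player who receives $\sigma^s$ faces $\sigma^{s+1}$ or $\sigma^{s-1}$, each with probability $1/2$. Obeying therefore yields $\frac12\cdot2=1$. The two possible opponents have different hands, so any other strategy beats at most one of them and yields at most $1$. ∎

**Proposition 3.** If $G_\Phi$ has an NFCE with welfare at least $2$, then $\Phi$ is true.

*Proof.* No leaf has welfare above $2$, and every position is drawn with positive probability. So every profile in the support has a winner, who passes the check at all positions. In particular,

$$\text{winner's word}\ \to\ \text{loser's word}\qquad\text{in every profile of the support.}\tag{1}$$

Let $\sigma$ be recommended to a player. We claim that this player wins with $\sigma$ in some profile of the support. Otherwise, obeying $\sigma$ yields $0$. Pick a strategy $\tau$ that the opponent holds with positive probability given $\sigma$, and deviate to a hand that beats $\tau$. This earns at least $1$ against $\tau$ and at least $0$ against everything else, contradicting the equilibrium condition.

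Thus every recommended strategy beats, in some profile of the support, a strategy recommended to the other player. Repeating this step forever gives an infinite walk by (1). By Proposition 1, $\Phi$ is true. ∎

*Proof of Theorem 1.* By Propositions 2 and 3, the map $\Phi\mapsto(G_\Phi,2)$ is a polynomial-time reduction to Threshold. ∎

The proof also recovers, with two players, the exponential support bound of Cheval et al. [2025].

**Corollary 1.** If $\Phi$ is true, every optimal NFCE of $G_\Phi$ has at least $2^n$ profiles in its support.

*Proof.* The optimal welfare is $2$. Along the walk built in Proposition 3, the winner's counter takes all $2^n$ values, and each profile has only one winner. ∎

## 4 The Threshold Problem for NFCE is PSPACE-hard without Chance Nodes

Chance served only to establish (1). A player who profits from failed checks can do the same job.

*Proof of Theorem 2.* In step 2 of $G_\Phi$, let a third player, the *inspector*, choose the position without seeing the earlier moves. The inspector gets $1/2$ if there is a winner and the check fails, and $0$ otherwise. The game still has perfect recall. The welfare is $2$ after a passed check, $3/2$ after a failed check, and $0$ after a tie.

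Suppose that $\Phi$ is true. Use the distribution of Proposition 2, and always recommend position $1$ to the inspector. The welfare is $2$. Checks pass at all positions, so the inspector cannot gain by deviating. The argument for the other two players is unchanged.

Conversely, consider an NFCE with welfare at least $2$. Every profile in its support has a winner and a passed check, so the inspector earns $0$ by obeying. Suppose that such a profile recommends position $i$, and that its first two strategies would fail the check at position $j$. Playing $j$ when told $i$ would then give the inspector a positive expected payoff, which is impossible. Hence (1) holds, and the rest of the proof of Proposition 3 applies as written. ∎

## 5 Discussion and Open Questions

The hardness comes from a feature already visible in Shapley's game: each recommendation in the support calls for another one that it beats. A game tree can describe exponentially many strategies, so this requirement can drive an exponentially long computation.

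Our reductions leave two questions unanswered. First, they need either chance or a third player to select the position.

- Is Threshold for NFCE PSPACE-hard for two players without chance nodes?

Second, Proposition 3 uses the fact that the welfare is exactly maximal, and we prove no gap between true and false formulas.

- Is it PSPACE-hard to approximate the optimal welfare within an additive constant, for payoffs in $[0,1]$?
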